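\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\exc}{\mathbf e}
\newcommand{\dd}{\,d}
\newcommand{\into}{\hookrightarrow}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rectilinear disks, JT gravity,\\ and a tree of Cauchy excursions}
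\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ang's theorem that critical Boltzmann rectilinear disks converge conformally to flat Jackiw--Teitelboim (JT) gravity. We build a flat surface from a tree of independent Cauchy excursions, and observe that it cannot be enlarged because it overlaps itself at every scale. It is then enough to embed this surface in the JT surface and in every subsequential limit of the discrete disks. The first embedding comes from two Loewner flows on a half-infinite Gaussian strip, whose invariant measures we verify by direct computation. The second comes from an invariance principle for random walk excursions. No conformal welding theorem, boundary regularity or enumeration result is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rectilinear disk} is an oriented flat closed disk bounded by finitely many straight sides, each corner being \emph{convex} (angle $\pi/2$) or \emph{concave} (angle $3\pi/2$). One side with two convex ends is its \emph{base}. When laid out in the plane, such a disk may cover a point several times.

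Ferrari \cite{ferrari-jt,ferrari-lattice} predicted that large random flat disks are described by flat JT gravity, in which the conformal factor is a harmonic Gaussian field. Ang \cite{ang} proved this for a model of rectilinear disks based on work of Budd \cite{budd}. His argument explores the continuum surface. It takes from a companion paper a conformal welding theorem and the continuity of the developing map up to the rough boundary. Here we prove the same theorem without these inputs. We only ever show that one surface \emph{contains} another, and this can be checked on compact sets.

\subsection{The model and the limit theorem}

Prolong the two sides at each concave corner until they meet the boundary. For a generic disk with $c$ corners this produces $c-2$ rows and columns, whose widths are free parameters. Let $\lambda$ be Lebesgue measure in these widths, summed over combinatorial types, and write $\lambda=\int_0^\infty\lambda^b\dd b$, where $b$ is the base length. A disk with $c$ corners and perimeter $b+r$ has weight $\omega=(4\pi)^{-c/2}e^{-r/2}$. Put $Z(b)=\int\omega\dd\lambda^b$. The \emph{Boltzmann rectilinear disk} $\cS_b$ has law $Z(b)^{-1}\omega\lambda^b$.

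Let $\D_+$ be the upper half of the unit disk $\D$, and let
\[
G(z)=\sum_{n\ge1}\frac{G_n}{\sqrt n}z^n,\qquad G_n\text{ independent standard real Gaussians}.
\]
The \emph{JT surface} $\cS$ is $\D_+$ with the metric $e^{2\Re G(z)}|1-z^2|^{-1}|dz|^2$, rescaled so that its base $[-1,1]$ has length one.

\begin{theorem}[{\cite[Theorem 1.1]{ang}}]\label{thm-main}
Uniformize $\cS_B$ and $\cS$ by $\D_+$, with base $[-1,1]$ and the midpoint of the base at $0$. Let $e^{2\sigma_B}|dz|^2$ and $e^{2\sigma}|dz|^2$ be the resulting metrics. Then $\sigma_B-\log B\Longrightarrow\sigma$ as $B\to\infty$, for uniform convergence on compact subsets of $\D_+\cup(-1,1)$.
\end{theorem}

\subsection{The Cauchy tree}

Take the region under the graph of a Cauchy excursion of duration one. Along each jump, glue the base of an independent copy of this region, rescaled and turned through a right angle. Repeat on the jumps of the copies, and so on. We call the resulting surface $\Sigma$ the \emph{Cauchy tree}; see Section~\ref{sec-tree} for details.

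\begin{theorem}\label{thm-tree}
There is a coupling in which $\Sigma$ and $\cS$ are almost surely isometric, by a map preserving the base and the orientation.
\end{theorem}

\noindent\textbf{Proof strategy.}
Every embedding of $\Sigma$ in a surface with the same base is onto (Proposition~\ref{prop-maximal}), so both theorems reduce to finding embeddings.

\smallskip\noindent\emph{The discrete disks.}
The part of $\cS_B$ seen vertically from the base is the region under a random walk excursion, and the rest consists of independent Boltzmann disks. Hence every subsequential limit contains $\Sigma$.

\smallskip\noindent\emph{The JT surface.}
We replace $\cS$ by a half-infinite strip with a Gaussian rough top. Growing a vertical slit shows that a strip contains two independent narrower strips glued side by side. Among many thin strips, a few carry a macroscopic copy of $\cS$. So a strip contains the region under a Cauchy process, with copies of $\cS$ on the jumps. Next we compute the law of a strip truncated horizontally. When both vertical sides of the truncation are short, the surface is close to $\cS$ and the Cauchy process is close to an excursion. Thus $\cS$ contains an excursion with copies of $\cS$ on its jumps, and we iterate.

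\smallskip
Beyond textbook material, we quote only facts about conditioned bridges (Section~\ref{subsec-gluing}) and the superposition principle for the continuity equation (Section~\ref{subsec-integrate}).

\subsection{Related work}

\noindent\textbf{Ang's proof.}
The only earlier proof of Theorem~\ref{thm-main} that we know is in \cite{ang}. We use none of its results, but we take several ideas from it. The main one is that a JT surface should split along a vertical line into independent pieces. Our strips are the zero-angle limit of Ang's JT sectors, and Proposition~\ref{prop-vertical} is a one-sided analogue of his welding theorem \cite[Theorem 3.3]{ang}, itself modelled on Sheffield's quantum zipper \cite{sheffield}. We have not seen the companion paper proving that theorem, and Section~\ref{sec-strips} may overlap with it. The strip coordinate and the measure $\cN$ appear in \cite[Proposition 3.6]{ang}. Our tightness argument, by Bloch's theorem and a supermartingale related to \cite{ads}, follows \cite[Lemma 6.2, Proposition 7.2]{ang}. The role of Cauchy processes was also found in \cite{ang}. That paper gives in addition a convergence criterion for other discrete models, which we do not treat.

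\medskip\noindent\textbf{Enumeration and histograms.}
The formula for $Z$ in Lemma~\ref{lem-partition} is derived in \cite{ang} from \cite{budd,bmep}; we verify it directly. Our decomposition is the window partition of computational geometry, going back to Suri and Levcopoulos (see \cite{bt}). Cascades built from jumps of L\'evy excursions also occur in the $O(n)$ model \cite{ccm}.

\medskip\noindent\textbf{Max-stable processes.}
The measure $\cN$ is the exponent measure of a Brown--Resnick process, and Lemma~\ref{lem-girsanov}(b) is a mixed moving maxima representation as in \cite{ksh}.

\subsection{Outline}

Section~\ref{sec-discrete} decomposes the discrete disks. Section~\ref{sec-tree} constructs $\Sigma$ and proves that it is maximal. Section~\ref{sec-strips} proves two cutting identities for strips, from which Section~\ref{sec-branching} deduces Theorem~\ref{thm-tree}. Section~\ref{sec-convergence} proves Theorem~\ref{thm-main}.

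\section{Discrete histogram decomposition}\label{sec-discrete}

In this section we decompose $\cS_b$ recursively and compute $Z$.

\subsection{The decomposition}

The vertical rays from the base of a generic rectilinear disk sweep out a \emph{histogram}. It has $p\ge1$ columns of heights $h_1,\dots,h_p>0$, separated at abscissae $0<a_1<\dots<a_{p-1}<b$. Put $h_0=h_{p+1}=0$ and $u_j=h_{j+1}-h_j$. The histogram has $p+1$ vertical sides, or \emph{risers}, of lengths $|u_0|,\dots,|u_p|$.

The lower part of each riser is a side of the disk, which we call a \emph{wall}. Either the wall is the whole riser, or it ends at a concave corner. In the second case the rest of the riser is the base of a rectilinear disk $S_j$, called a \emph{child}, with base length $v_j<|u_j|$. In the first case put $S_j=\emptyset$ and $v_j=0$. Conversely, any such data glue to a rectilinear disk.

\begin{lemma}\label{lem-decomposition}
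Let $\Lambda=\omega\lambda+\frac1{4\pi}\delta_\emptyset$. On disks with $p$ columns in their histogram, $\omega\lambda^b$ equals
\begin{equation}\label{eq-decomposition}
e^{-b/2}\dd a_1\cdots da_{p-1}\dd h_1\cdots dh_p\prod_{j=0}^p\one_{\{v_j<|u_j|\}}e^{-(|u_j|-v_j)/2}\Lambda(dS_j).
\end{equation}
\end{lemma}

\begin{proof}
Give $\emptyset$ the values $c=2$, $r=0$. Each riser contributes a corner at the foot of its wall, while the corner of a nonempty child at the top of the riser is not a corner of the disk. Hence $c=\sum_jc(S_j)$. Also $r=b+\sum_j(|u_j|-v_j+r(S_j))$. So the weight factorizes as claimed.

Consider the positions of the lines carrying the sides, measured from one horizontal and one vertical side. These $c-2$ numbers and the $c-2$ widths are integer linear functions of each other, so $\lambda$ is Lebesgue measure in the positions. The positions are $b$, the $a_j$, the $h_j$, and for each child the positions of its sides measured from the two sides meeting at the top of the riser. So $\lambda$ factorizes too.
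\end{proof}

\subsection{The partition function}

\begin{lemma}\label{lem-partition}
We have
\begin{equation}\label{eq-Z}
Z(b)=\frac1{8\pi}\int_0^1\frac{s(1-s)}{\sqrt{1-s^2}}e^{-bs/2}\dd s,
\end{equation}
so $Z$ is decreasing and $Z(b)\sim(2\pi b^2)^{-1}$. The nonempty children of $\cS_b$ satisfy
\begin{equation}\label{eq-super}
\E\sum_j Z(v_j)^{-1}\le Z(b)^{-1}-32 .
\end{equation}
\end{lemma}

\begin{proof}
Until the last paragraph, let $Z$ denote the right side of \eqref{eq-Z}, and replace $\Lambda(dS_j)$ in \eqref{eq-decomposition} by $Z(v_j)\dd v_j+\frac1{4\pi}\delta_0$. Integrating out $v_j$ leaves the factor $k(u_j)$, where
\begin{equation}\label{eq-k}
k(u)=\frac1{4\pi}\int_0^1\frac{s\,e^{-|u|s/2}}{\sqrt{1-s^2}}\dd s,\qquad
\widehat k(\theta)=\frac{1-s(\theta)}2,\qquad s(\theta)=\frac{2|\theta|}{\sqrt{1+4\theta^2}} .
\end{equation}
Exactly one cyclic shift of a generic sequence $(u_0,\dots,u_p)$ with sum zero has positive heights. So integrating out the heights gives
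\begin{equation}\label{eq-Ap}
A_p=\frac{k^{*(p+1)}(0)}{p+1}=\frac1\pi\int_0^\infty\frac{\widehat k(\theta)^{p+1}}{p+1}\dd\theta
=\frac1{4\pi}\int_0^1\frac{s}{\sqrt{1-s^2}}\Big(\frac{1-s}2\Big)^p\dd s,
\end{equation}
where we integrated by parts using $\theta=s/(2\sqrt{1-s^2})$. The total mass is $e^{-b/2}\sum_pA_pb^{p-1}/(p-1)!=Z(b)$. Dividing by $Z(b)$ therefore gives a probability law for a histogram and the base lengths of its children.

Let $\kappa=e^{-b/2}\sum_pk^{*p}\,b^{p-1}/(p-1)!$, which has integral $1/2$. Using cyclic shifts again,
\[
Z(b)\,\E\sum_jZ(v_j)^{-1}=\int_\R\kappa(u)\int_0^{|u|}e^{-(|u|-v)/2}\dd v\dd u=1-2\int_\R\kappa(u)e^{-|u|/2}\dd u .
\]
The Fourier transform of $e^{-|u|/2}$ is $4(1-s(\theta)^2)\ge8\widehat k$, and $\widehat\kappa\ge0$. So the last integral is at least $8\int\kappa k$, which is at least $16Z(b)$ because $p+1\ge2$ in \eqref{eq-Ap}. This gives \eqref{eq-super}.

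Now sample histograms recursively from this law. By \eqref{eq-super} their expected total number is at most $1/(32Z(b))$, so they almost surely form a rectilinear disk. The factors $Z(v_j)$ cancel between generations, so by Lemma~\ref{lem-decomposition} and induction this disk has law $Z(b)^{-1}\omega\lambda^b$. As this is a probability measure, $Z$ is the partition function.
\end{proof}

\section{The Cauchy tree}\label{sec-tree}

In this section we show that embeddings survive gluing and limits, and that $\Sigma$ is maximal.

\subsection{Surfaces and embeddings}

A \emph{surface} is a connected Riemann surface, possibly bordered, with a locally injective holomorphic \emph{developing map} $F$ to $\C$ and the metric $|dF|$. It is \emph{based} if its border is one open arc, the base, which $F$ maps homeomorphically to a real interval, with the surface locally above. It is a \emph{unit surface} if this interval is $(0,1)$. We regard $\cS$ and $\cS_B/B$ as unit surfaces by discarding the boundary outside the open base. A surface without border is \emph{bottomless} if it contains a distinguished half-strip $(0,w)\times(-\infty,y_0)$ on which $F$ is the identity.

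An \emph{embedding} $S\into S'$ is a continuous injection commuting with the developing maps. It must send base into base, or in the bottomless case be the identity on the half-strip below some level. We write $S_n\wto S$ if every compact subset of $S$ embeds in $S_n$ for all large $n$. In the bottomless case the level must not depend on $n$ or on the compact set.

A similarity of $\C$ preserving $\R$ and close enough to the identity lifts to an injection of any given compact part of a based surface. So $S_n\wto S$ is unaffected if the $S_n$ are moved by such similarities tending to the identity.

Let $\bS=\{|\Im z|<\pi/4\}$ and $\bS_+=\bS\cap\{\Im z>0\}$. The map $\tanh$ identifies them with $\D$ and $\D_+$.

\begin{lemma}\label{lem-limit}
Let $S_n$ be based surfaces given by maps $F_n$, real on $\R$, on the upper halves of symmetric domains exhausting $\bS$. Suppose $F_n\to F$ locally uniformly on $\bS$.
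\begin{itemize}
\item[(a)] If $F$ is nonconstant, it defines a based surface $S$, and $S_n\wto S$.
\item[(b)] If $S_n\wto S'$ and the base of $S'$ covers $F(0)$, then $F$ is nonconstant and $S'\into S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Hurwitz's theorem $F'$ has no zeros. On each compact set, $F_n^{-1}\circ F$ eventually has an injective branch close to the identity.

(b) Reflect the embeddings to get holomorphic injections $\phi_n$ from an exhaustion of the double of $S'$ into $\bS$. They send the base point over $F_n(0)$ to $0$. By Montel's theorem a subsequence converges to a map $\phi$ into $\bS$, and $F\circ\phi$ is the developing map of $S'$. So $F$ and $\phi$ are nonconstant, and $\phi$ is injective by Hurwitz's theorem.
\end{proof}

The same proof applies to the bottomless strips of Definition~\ref{def-strip}, with a point far down the half-strip in place of the base point.

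Our random surfaces are coded by countably many holomorphic functions and c\`adl\`ag paths. To \emph{pass to the limit} will mean to take a subsequence along which the tight variables under discussion converge jointly in law, and to make the convergence almost sure by Skorokhod's representation.

\subsection{Gluing along jumps}\label{subsec-gluing}

For a c\`adl\`ag function $h$ on $[0,1]$ let
\[
V(h)=\{x+iy:0<x<1,\ y<h(x-)\wedge h(x)\}.
\]
The points $x+ih(x\pm)$ with $0<x<1$ form the \emph{roof}. The open vertical segments spanned by the jumps in $(0,1)$ are the \emph{risers}, listed by decreasing length. Let $\overline V(h)$ be $V(h)$ together with its risers.

Let $S_1,S_2,\dots$ be based surfaces with bases in $(0,1)$, or empty. Move $S_j$ by the orientation-preserving similarity that takes $(0,1)$ to the $j$th riser and puts $S_j$ locally on the side opposite to $V(h)$. Gluing these \emph{children} to $V(h)$ along their bases gives a bottomless surface $H(h;S_\bullet)$. If $h$ and its left limits are positive on $(0,1)$, deleting the part of $V(h)$ below $\R$ gives a unit surface $H_+(h;S_\bullet)$.

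\begin{lemma}\label{lem-gluing}
Suppose that $h_n\to h$ in the Skorokhod $J_1$ topology, that the risers of $h$ have distinct lengths, and that $S_{n,j}\wto S_j$ for each $j$. Then $H(h_n;S_{n,\bullet})\wto H(h;S_\bullet)$, and likewise for $H_+$.
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact neighbourhood of a compact set $K$ in the limit surface. It meets finitely many children, and its part in $\overline V(h)$ stays away from the roof. Take time changes $\theta_n\to\mathrm{id}$ with $h_n\circ\theta_n\to h$ uniformly. For large $n$, the map $\chi_n(x+iy)=\theta_n(x)+iy$ sends $U\cap\overline V(h)$ into $\overline V(h_n)$, matching the risers that $U$ meets.

Let $x_j$ be the abscissa of the $j$th riser. The similarities placing $S_j$ and $S_{n,j}$ differ by $o(1)$. So the part of $U$ in the $j$th child injects into the corresponding child, by a map that develops to the translation by $\theta_n(x_j)-x_j$. This extends $\chi_n$ to a continuous injection of $U$.

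In flat charts $\chi_n$ has the form $x+iy\mapsto\theta(x)+iy$, with $\theta$ increasing and uniformly close to the identity. So each $z\in K$ has a unique nearby point $z'$ such that $\chi_n(z')$ and $z$ develop to the same point. The map $z\mapsto\chi_n(z')$ embeds $K$.
\end{proof}

The \emph{standard Cauchy process} has exponent $|\theta|$ and L\'evy measure $du/(\pi u^2)$. We quote two facts.
\begin{itemize}
\item[(B1)] \cite[Theorems 1 and 4]{ub} The law of its bridge of duration one from $x$ to $y$, conditioned to stay positive, extends weakly continuously to $x,y\ge0$. The case $x=y=0$ is the \emph{Cauchy excursion} $\exc$, which is also the cyclic shift of a bridge at its minimum.
\item[(B2)] \cite[Theorem 2.4]{cc} Suppose a random walk has a bounded step density, and its position at time $n$ divided by $d_n$ converges to a standard Cauchy variable. Then its $n$-step bridge from $0$ to $0$, conditioned to be positive in between and rescaled by $n$ in time and $d_n$ in space, converges in law to $\exc$ for $J_1$.
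\end{itemize}
The excursion tends to zero at both ends. On compact subintervals of $(0,1)$ it is bounded away from zero. As it is a bridge of a Doob transform of the killed process, the law of its increments there is absolutely continuous with respect to that of the Cauchy process.

\begin{definition}
Take independent Cauchy excursions $\exc_u$, indexed by finite words $u$ of positive integers. Put $\Sigma_u^0=\emptyset$ and $\Sigma_u^{k+1}=H_+(\exc_u;(\Sigma^k_{uj})_{j\ge1})$. The \emph{Cauchy tree} is the increasing union $\Sigma=\bigcup_k\Sigma^k_\varnothing$.
\end{definition}

\subsection{Maximality}

\begin{lemma}\label{lem-roof}
Let the $S_j$ be i.i.d.\ unit surfaces independent of $h$. Consider $H(h;S_\bullet)$ with $h$ a Cauchy process, or $H_+(h;S_\bullet)$ with $h=\exc$. Almost surely the following holds for every embedding of this surface in another: if a sequence in $\overline V(h)$ tends in the plane to a roof point, then its image does not converge to an interior point.
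\end{lemma}

\begin{proof}
Call a path a \emph{fold} if its endpoints are distinct but develop to the same point. Let $h$ be a Cauchy process. At its first downward jump of size greater than one, the child contains a horizontal segment going right from the midpoint of the riser. With positive probability $h$ rises above this segment before time one, and then there is a fold starting in $V(h)$.

Divide an interval into many equal parts and use scaling and independence. It follows that almost surely, over every interval and for every $\varepsilon>0$, some fold of length less than $\varepsilon$ starts in $V(h)$ within vertical distance $\varepsilon$ of the graph. By absolute continuity this also holds for $\exc$.

Since $h$ has one-sided limits, the points of $\overline V(h)$ near a given roof point form a set of small diameter in the path metric. If the image of our sequence converged to an interior point, every flat disk around that point would therefore contain the image of a fold. But the developing map is injective on a small such disk, and the embedding is injective.
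\end{proof}

\begin{proposition}\label{prop-maximal}
Almost surely, every embedding of $\Sigma$ in a unit surface is onto.
\end{proposition}

\begin{proof}
The image is open and contains the base. If it is not everything, follow an axis-parallel polygonal path in the interior until it first leaves the image. Its last edge gives an axis-parallel segment in $\Sigma$ that has no endpoint in $\Sigma$, but whose image converges.

This segment crosses at most two risers. Indeed, after entering a child it is parallel to that child's risers, and after entering a parent it is parallel to that parent's base. So it ends in one copy of $\overline V(\exc_u)$, above the base, and must tend to a roof point. This contradicts Lemma~\ref{lem-roof} for the subtree at $u$.
\end{proof}

\section{JT strips}\label{sec-strips}

In this section we define JT strips and cut them vertically and horizontally. The two results are stated in Section~\ref{subsec-cuts} and proved together in Sections~\ref{subsec-fields} and~\ref{subsec-integrate}.

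\subsection{The Gaussian field}

On $\bS$ put $X(z)=G(\tanh z)$ and $q(z)=\log\cosh z$, and let $\mu$ be the law of $X$. Then
\[
\E[X(z)X(z')]=q(z)+q(z')-q(z-z').
\]
So for real $t$ the \emph{shape} $X(t+\cdot)-X(t)$ has law $\mu$. Since $q''\to0$ at infinity, shapes at distant points are asymptotically independent. As their law is fixed, so are any fixed measurable functions of them. For integer $j$, the variance of $X(j)$ is at most $2|j|$, and the oscillation of $X$ on $[j,j+1]$ has a Gaussian tail. A union bound gives
\begin{equation}\label{eq-M}
X(t)/t\to0\text{ a.s.\ as }|t|\to\infty,\qquad M:=\sup_{t\in\R}\big(|X(t)|-|t|/2\big)\text{ has an exponential tail}.
\end{equation}
In this coordinate, $\cS$ has $F'=e^\Psi$, where $\Psi=X-q-\log\int_\R e^{X-q}$.

Let $\nu$ be the law of $X+A$ with $A$ distributed by Lebesgue measure on $\R$. It is translation invariant, and under $\nu$ we write $X$ for the field including its constant. Let $\cN$ be the law of $\Phi=X-q$ under $e^{-X(0)}\nu$.

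\begin{lemma}\label{lem-girsanov}
\textup{(a)} If $\alpha_1+\alpha_2=1$ and $x_1,x_2\in\R$, then $e^{\alpha_1\Phi(x_1)+\alpha_2\Phi(x_2)}\cN$ is $\cosh(x_2-x_1)^{-\alpha_1\alpha_2}$ times the law of $X-\sum_i\alpha_iq(\cdot-x_i)$ under $\nu$.

\textup{(b)} $\cN$ is the law of $\log b+\Psi(\cdot-t)$ under $b^{-2}\dd b\dd t\dd\mu$, where $b>0$ and $t\in\R$.
\end{lemma}

\begin{proof}
In (a) the factors $e^{\pm A}$ cancel. The remaining weight $\exp\sum_i\alpha_i(X-q)(x_i)$ has $\mu$-mean $e^{-\alpha_1\alpha_2q(x_2-x_1)}$. By Girsanov's theorem it shifts $X$ by $q-\sum_i\alpha_iq(\cdot-x_i)$ plus a constant. For (b), write $1=b^{-1}\int_\R e^{\Phi(t)}\dd t$ with $b=\int_\R e^\Phi$, and apply (a) with $\alpha_1=1$, $x_1=t$.
\end{proof}

\subsection{Strips and cutting}\label{subsec-cuts}

\begin{definition}\label{def-strip}
The \emph{JT strip} of width $w$ is $\bS_+$ with the developing map given by
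\[
F'(z)=\frac{iw}\pi\,\frac{e^{X(z)}}{\sinh z},\qquad F(-\infty)=0,\qquad X\sim\mu .
\]
\end{definition}

The negative and positive real axes are its \emph{sides}. They develop to vertical half-lines rising to the \emph{tips} $0$ and $F(+\infty)=w+iw\Delta$.

The function $\exp(-i\pi(F-w)/w)$ extends holomorphically to $\bS$, and its only zero is a simple one at $0$. By the argument principle it takes each value of modulus less than its minimum on $|z|=1/2$ exactly once inside that circle. So the part $|z|<1/2$ of the strip contains the half-strip
\[
[0,w]\times(-\infty,y_0),\qquad y_0=\min\{\Im F(z):|z|=1/2,\ \Im z\ge0\}.
\]
We call this the \emph{core}. In particular the strip is bottomless.

Write $T_1\oplus\dots\oplus T_n$ for the surface obtained by gluing the right side of each strip to the left side of the next, isometrically and with tips matched.

\begin{proposition}\label{prop-vertical}
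Let $T_1,\dots,T_n$ be independent JT strips of widths $w_1,\dots,w_n$. There is a coupling with a JT strip $T$ of width $\sum w_i$ such that $T_1\oplus\dots\oplus T_n\into T$ and the two surfaces have the same outer tips. The widths may be random, all laws then being conditional on them.
\end{proposition}

For $x_1<x_2$ and $a\in\{1,\frac12\}$ put
\[
D=x_2-x_1,\qquad f(z)=\frac{e^{X(z)}}{\big(\sinh(z-x_1)\sinh(x_2-z)\big)^{a}},\qquad f>0\text{ on }(x_1,x_2).
\]
For $a=\frac12$ we call the surface with $F'=f$ an \emph{arch}. It has a base of length $w=\int_{x_1}^{x_2}f$, and vertical sides of lengths $\ell_1=\int_{-\infty}^{x_1}|f|$ and $\ell_2=\int_{x_2}^\infty|f|$. Put
\begin{equation}\label{eq-rho}
\rho=\frac{e^{X(x_1)+X(x_2)}}{\sinh D\,(\cosh D)^{1/4}}.
\end{equation}
Let $\mathsf A$ be the law of the arch, rescaled by $1/w$, under the measure $\pi\rho w^{-2}\dd D\dd\mu$ with $x_1=0$.

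\begin{proposition}\label{prop-horizontal}
Let $T$ be a JT strip of width one. Let $s_*$ be the supremum of the $s$ for which its core extends to a half-strip $[0,1]\times(-\infty,s]$ in $T$, sides included. For $s<s_*$ let $T^s$ be the unit surface left after removing this half-strip. Then $\E\int_{-\infty}^{s_*}g(T^s)\dd s=\int g\dd\mathsf A$ for every measurable $g\ge0$ of the surface and its two side lengths.
\end{proposition}

\subsection{Two divergence-free vector fields}\label{subsec-fields}

For $W\in(x_1,x_2)$ write
\begin{gather*}
\zeta=\tanh(z-W),\qquad v_W(z)=\zeta+\zeta^{-1}=2\coth2(z-W),\qquad p_i=\tanh(x_i-W),\\
\beta=p_1+p_2,\qquad\gamma=p_1^{-1}+p_2^{-1},\qquad\beta_2=p_1^2+p_2^2,\qquad\gamma_2=p_1^{-2}+p_2^{-2}.
\end{gather*}
Define a vector field $Y_W$ on triples $(x_1,x_2,X)$ by
\begin{equation}\label{eq-YW}
Y_Wx_i=v_W(x_i),\qquad Y_WX=-v_WX'+\frac{X'(W)}\zeta+\zeta^2-a\beta\zeta+4a-1 .
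\end{equation}
The last expression is holomorphic on $\bS$. We use it in two ways.

\smallskip\noindent\emph{Slit case} ($a=1$). The point $W$ is an extra coordinate. With $\partial_A$ the addition of constants to $X$, put
\[
F'=if\sinh(W-z),\qquad Y=Y_W+(X'(W)+\gamma)\partial_W-2\partial_A,\qquad v=v_W,
\]
\[
\mathsf m=\widetilde\rho\dd x_1\dd x_2\dd W\dd\nu,\qquad\widetilde\rho=\frac{\cosh(x_1-W)\cosh(x_2-W)}{\cosh D}.
\]
By partial fractions,
\begin{equation}\label{eq-sum}
F'(z)=\sum_{j=1}^2\frac{iw_j}\pi\,\frac{e^{X(z)-X(x_j)}}{\sinh(z-x_j)},\qquad w_j=\pi e^{X(x_j)}\frac{\sinh|W-x_j|}{\sinh D}.
\end{equation}
The \emph{widths} are $w_1,w_2$, and we put $w=w_1+w_2$.

\smallskip\noindent\emph{Arch case} ($a=\frac12$). The only \emph{width} is the base length $w$. With $m=1/f(W)$, put
\[
F'=f,\qquad Y=\int_{x_1}^{x_2}Y_W\,m\dd W,\qquad v=\int_{x_1}^{x_2}v_W\,m\dd W,\qquad\mathsf m=\rho\dd x_1\dd x_2\dd\nu .
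\]

In both cases we can take as coordinates $x_1$, $D$, the widths, and the shape $\Xi=X(x_1+\cdot)-X(x_1)$. A \emph{test function} is a smooth function of $x_1$, $D$, the widths and finitely many values of $\Xi$ at real points. We require it to be bounded with bounded derivatives, and compactly supported in $x_1$, $\log D$ and the logarithms of the widths.

\begin{lemma}\label{lem-fields}
In both cases $YF'=-(vF')'$ on $\bS_+$, the widths are conserved by $Y$, and $\int Yg\dd\mathsf m=0$ for every test function $g$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Transport.} The addition formula for $\tanh$ gives
\begin{equation}\label{eq-addition}
\frac{v_W(z)-v_W(x_i)}{\tanh(z-x_i)}=2-p_i\zeta-\frac1{p_i\zeta},\qquad
\frac{v_W(z)-v_W(x_i)}{\coth(z-x_i)}=2-\frac\zeta{p_i}-\frac{p_i}\zeta .
\end{equation}
From the first identity and $v_W'=2-\zeta^2-\zeta^{-2}$ we get
\begin{equation}\label{eq-transport}
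\frac{Y_Wf+(v_Wf)'}f=\frac{X'(W)+a\gamma}\zeta+1-\zeta^{-2}.
\end{equation}
In the slit case the factor $\sinh(W-z)$ adds $-(X'(W)+\gamma)/\zeta+1+\zeta^{-2}$ to the right side, and $-2\partial_A$ adds $-2$. The total is zero. In the arch case $\partial_W\log m=-X'(W)-\gamma/2$, so $m$ times the right side is $-\partial_W(m/\zeta)$. This integrates to zero because $m$ vanishes at $x_1$ and $x_2$. Thus $YF'=-(vF')'$.

In the slit case the widths are multiples of residues of $F'$, and a derivative has no residues. In the arch case $w=\Re\int F'$ along a path in $\bS_+$ joining real points on either side of $[x_1,x_2]$, where $vF'$ is imaginary. So the widths are conserved.

\smallskip\noindent\textbf{Step 2: The divergence of $Y_W$.} Under $\nu$ we can write $X=A+\sum_nG_n\zeta^n/\sqrt n$, with $A$ Lebesgue distributed and the $G_n$ independent standard Gaussians. Here $G_1=X'(W)$ and $\sqrt2G_2=X''(W)$. Since $v_W\partial_z=(\zeta^{-1}-\zeta^3)\partial_\zeta$, the first two terms of $Y_WX$ move $G_n$ at speed
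\[
\sqrt{n(n-2)}\,G_{n-2}-\sqrt{n(n+2)}\,G_{n+2},
\]
the first summand being absent for $n\le2$. This is a sum of rotations, so it has no divergence. The terms $\zeta^2-a\beta\zeta$ translate $G_2$ and $G_1$, and the speed of $A$ does not depend on $A$. Hence, with respect to $dx_1\dd x_2\dd\nu$,
\begin{equation}\label{eq-div}
\Div Y_W=4-\beta_2-\gamma_2-X''(W)+a\beta X'(W).
\end{equation}
Integration by parts is justified for the integrands below. They depend only on $X$ in a compact set $K$, so the series of rotations converges geometrically. They and their derivatives are bounded by $\exp(C+C\sup_K|\Xi|)$.

Taking $z=x_2$ and $i=1$ in \eqref{eq-addition}, we also have
\[
Y_W\log\sinh D=2-p_1p_2-\frac1{p_1p_2},\qquad Y_W\log\cosh D=4-\beta\gamma .
\]

\noindent\textbf{Step 3: The slit case.} As $\partial_W\gamma=\gamma_2-2$, we get $\Div Y=2-\beta_2+\beta X'(W)$. Also
\[
Y\log\widetilde\rho=\sum_ip_i\big(p_i+p_i^{-1}-X'(W)-\gamma\big)-(4-\beta\gamma)=\beta_2-2-\beta X'(W).
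\]
So $\Div(\widetilde\rho\,Y)=0$.

\smallskip\noindent\textbf{Step 4: The arch case.} Let $u=\gamma+\beta/2$. Using $Y_W[X(x_i)]=X'(W)/p_i+p_i^2-\beta p_i/2+1$, we find
\begin{align*}
Y_W\log\rho&=\gamma X'(W)+\tfrac12\beta_2+\tfrac1{p_1p_2}+\tfrac14\beta\gamma-1,\\
Y_W\log m&=X''(W)+\tfrac12\gamma_2,\\
m^{-1}\partial_W(um)&=-uX'(W)+\tfrac12\beta_2+\tfrac12\gamma_2-\tfrac1{p_1p_2}-\tfrac14\beta\gamma-3 .
\end{align*}
These three lines and \eqref{eq-div} sum to zero. So $Y_W+u\partial_W$ is divergence free for $m\dd W\dd\mathsf m$. Apply it to $g$, which does not depend on $W$, and integrate over $x_1+\varepsilon<W<x_2-\varepsilon$. The boundary terms carry the factor $m\,(u-v_W(x_i))$, which is $O(\sqrt\varepsilon)$ because the poles $1/p_i$ cancel. Letting $\varepsilon\to0$ gives $\int Yg\dd\mathsf m=0$.
\end{proof}

\subsection{Proof of the cutting identities}\label{subsec-integrate}

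We use the superposition principle \cite[Theorem 7.1]{at}. Let $(\mu_t)_{0\le t\le t_0}$ be weakly continuous probability measures on $\R^{\mathbb N}$, and let $U_t$ be a Borel vector field with each coordinate in $L^1(\mu_t\dd t)$. Suppose that $\frac d{dt}\int g\dd\mu_t=\int U_t\cdot\nabla g\dd\mu_t$ in distributions, for all smooth bounded $g$ of finitely many coordinates with bounded gradient. Then there is a random integral curve of $U$ whose law at each time $t$ is $\mu_t$.

We take $D$ as the time. Let $\mu_D=\mu$ in the slit case, and $\mu_D=w^{-1}\rho\,(YD)\,\mu$ in the arch case. The latter density depends only on $D$ and $\Xi$.

\begin{lemma}\label{lem-flow}
Fix the widths and $D_0>0$. In each case there is a random integral curve of $Y/(YD)$, for $0<D\le D_0$, whose shape at time $D$ has law $\mu_D$. Let $F_D$ be its developing map, with $F_D(-\infty)=0$. There is a JT strip $(\bS_+,F_0)$ of width $w$ such that $F_D=F_0\circ\phi_D$, where $\phi_D$ is conformal, fixes $\pm\infty$, and maps $\bS_+$ onto the complement in this strip of:
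\begin{itemize}
\item an initial arc of the vertical ray rising from $w_1-i\infty$, in the slit case;
\item the half-strip below a level $s(D)$, with $s(0+)=-\infty$ and $s'=\pi/(YD)$, in the arch case.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: The curve.} In the slit case
\[
\widetilde\rho\;YD=\frac{\sinh D}{\sinh(W-x_1)\sinh(x_2-W)}=\partial_W\log\frac{w_1}{w_2},
\]
so $(YD)\,\mathsf m=dx_1\dd D\,\mu_D(d\Xi)\dd\log w_1\dd\log w_2$. In the arch case $dA=dw/w$, so $(YD)\,\mathsf m=dx_1\dd D\,\mu_D(d\Xi)\dd w$. Lemma~\ref{lem-fields} therefore says that $(\mu_D)$ solves the continuity equation for $U=(Y\Xi)/(YD)$, which does not depend on $x_1$. This holds for almost all widths, and by continuity for all. In particular the mass of $\mu_D$ is constant.

In the arch case, as $D\to0$ with $X=\Xi$ and $x_1=0$, we have $w\to\pi$, $\rho\sim1/D$ and $YD\sim\pi D$. So the density of $\mu_D$ tends to one. For $D\le D_0$ it is at most $\exp(C+C\sup_{[0,D_0]}|\Xi|)$. Thus in both cases the $\mu_D$ are weakly continuous probability measures, with $\mu_0=\mu$.

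Since $v_W(x_1)\le-2$ and $v_W(x_2)\ge2$, we have $|v(x_i)|\le YD$, and $v/(YD)$ is a mixture of the $v_W$ of total mass at most $1/4$. By \eqref{eq-YW}, for each compact $K\subset\bS$ there is a compact $K'\subset\bS$ with $\sup_K|U|\le C(1+\sup_{K'}|\Xi|)$ for $D\le D_0$.

Apply the superposition principle, using the values of $\Xi$ at rational points as coordinates. Random widths can be carried along as constant coordinates. By the last bound, the curve solves its equation locally uniformly on $\bS$. Define $x_1$ by $\dot x_1=v(x_1)/(YD)$ and $x_1(0)=0$. As $D\to0$, $F_D'$ converges on $\bS_+$ to $F_0'=iwe^{\Xi_0}/(\pi\sinh z)$, which defines a JT strip.

\smallskip\noindent\textbf{Step 2: The Loewner maps.} Let $\phi_D(z)$ be the position at time $0$ of the solution of $\dot z=v(z)/(YD)$ that is at $z$ at time $D$. We have $\Im v\le0$ on $\bS_+$ and $\Im v=0$ on $\partial\bS$. On $\R\setminus[x_1,x_2]$ the field $v$ is real and locally decreasing, and the $x_i$ move with it. So backward solutions never reach $[x_1,x_2]$, and $\phi_D$ is a symmetric conformal injection of $\bS\setminus[x_1,x_2]$ into $\bS\setminus\{0\}$ fixing $\pm\infty$.

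Near $\partial\bS$ and $\pm\infty$ the flow also exists forwards, so the image omits only a compact subset of $\bS$. The equation $YF'=-(vF')'$ gives $F_D=F_0\circ\phi_D$, and hence $\partial_DF_D=-vF_D'/(YD)$.

\smallskip\noindent\textbf{Step 3: The omitted set.} Let $\Gamma$ be the set of limit points of $\phi_D(z)$ as $z\in\bS_+$ tends to $[x_1,x_2]$. It is compact and connected, and $\phi_D(\bS_+)$ is the unbounded component of $\bS_+\setminus\Gamma$.

In the slit case $0\in\Gamma$, and $\Re F_0=w_1$ on $\Gamma\setminus\{0\}$, because $\Re F_D=w_1$ on $(x_1,x_2)$. This level set is a one-dimensional manifold with a single arc ending at $0$, namely the vertical ray. So $\Gamma$ is an initial arc of that ray.

In the arch case $F_0$ maps $\Gamma$ onto a segment $[0,w]+is(D)$. In the same way, $\Gamma$ is a horizontal chord joining the two sides. By the argument principle, as for the core, the region below it is a half-strip. Since $\phi_D\to\mathrm{id}$ as $D\to0$, we have $s(0+)=-\infty$. Finally, $\Im v=-\pi/f$ on $(x_1,x_2)$ by the Plemelj formula, so $\partial_D\Im F_D=\pi/(YD)$ there.
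\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-vertical}]
Let $n=2$, and apply the slit case of Lemma~\ref{lem-flow} at time $D=D_0$. By \eqref{eq-sum}, $F_D(z)=F^1(z-x_1)+F^2(z-x_2)$, where $F^j$ is the JT strip of width $w_j$ built from the shape of $X$ at $x_j$. Pass to the limit $D\to\infty$ in the three strips $F_0,F^1,F^2$ and their tips. We obtain JT strips $T,T_1,T_2$, with $T_1$ and $T_2$ independent. The identity $F_0(+\infty)=F^1(+\infty)+F^2(+\infty)$ matches the tips.

Locally uniformly, $F^2(z-D)\to0$ and $F^1(z+D)-F^1(+\infty)\to0$ in probability. So along a subsequence, $F_D(x_j+\cdot)$ converges to the developing map of $T_j$ as placed in $T_1\oplus T_2$. As in Lemma~\ref{lem-limit}(a), compact parts of $T_1$ and $T_2$, sides included, embed in $(\bS_+,F_D)$ near $x_1$ and $x_2$, and hence disjointly. Their inner sides go to the two banks of the slit, where $\phi_D$ identifies points of equal height. So $(\bS_+,F_0)\wto T_1\oplus T_2$, and Lemma~\ref{lem-limit}(b) gives $T_1\oplus T_2\into T$.

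By analytic continuation, the embedding is the identity on a thin half-strip along either outer side, up to any height below the tip. So it extends to the sides, and the case of general $n$ follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-horizontal}]
The arch case of Lemma~\ref{lem-flow} with $w=1$ gives
\[
\E\int_{-\infty}^{s(D_0)}g(T^s)\dd s=\int_0^{D_0}\!\!\int g\,\frac\pi{YD}\dd\mu_D\dd D=\int_{\{D\le D_0\}}g\dd\mathsf A .
\]
For $s<s_*$, the extremal distance in $T^s$ from the base to the line $\Im z=\pi/4$ is positive and strictly decreasing in $s$. For an arch this distance is a function of $D$ alone, and it decreases to zero as $D\to\infty$. So $s(D_0)$ is a function of $T$ that increases to $s_*$. Let $D_0\to\infty$.
\end{proof}

\section{Branching decomposition of the JT surface}\label{sec-branching}

In this section we prove Theorem~\ref{thm-tree}. Throughout, $\cS^1,\cS^2,\dots$ are i.i.d.\ copies of $\cS$, independent of the path to whose risers they are glued. Both limits below average over a long range of logarithmic scales, so that \eqref{eq-M} is the only estimate needed at infinity.

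\subsection{Decomposition of a strip}

\begin{proposition}\label{prop-strip}
A JT strip $T$ of width one can be coupled with a standard Cauchy process $C$ and copies $\cS^\bullet$ so that $H(C;\cS^\bullet)\into T$, the right tip has height $C(1)$, and $s_*=\inf_{[0,1]}C$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The tips.} The variable $\Delta$ is symmetric. By Proposition~\ref{prop-vertical}, $(w_1+w_2)\Delta$ has the law of $w_1\Delta'+w_2\Delta''$ for independent copies $\Delta',\Delta''$. So $\Delta$ is Cauchy with some scale $c\ge0$.

\smallskip\noindent\textbf{Step 2: Many thin strips.} A function $\Phi$ defines a strip of width $w=\pi e^{\Phi(0)}$ by $F'=ie^\Phi\coth z$. Under $\cN/\pi$ this is a JT strip whose width has measure $w^{-2}\dd w$. For $L\ge1$, take a Poisson process of pairs $(r,\Phi)$, $r\in[0,1]$, with intensity
\[
\frac1{\pi L}\one_{\{e^{-2L}<w<e^{-L}\}}\dd r\dd\cN,
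\]
and glue these \emph{pieces} in the order of their labels $r$. The total width of those with label at most $r$ has mean $r$ and variance at most $e^{-L}$. By Proposition~\ref{prop-vertical} the glued surface embeds in a JT strip $T_L$ whose width tends to one. By Step 1 we may take the tips of the pieces to lie on the graph of a Cauchy process $C_L$ of scale $c$, independent of the widths.

For one piece, let $y_-,y_+$ be the heights of its tips and $y_0$ the height of its core, and let $b_\pm=\int_{\R_\pm}e^\Phi$. Integrating $F'$ along the semicircle $|z|=1/2$ and then along $\R$ gives
\begin{equation}\label{eq-core}
|y_\pm-y_0-b_\pm|\le\int_{|z|=1/2}|F'|\,|dz|+\int_{|t|<1/2}e^{\Phi}\dd t+\int_{|t|>1/2}e^{\Phi}(|\coth t|-1)\dd t=:w\eta .
\end{equation}
The law of $\eta$ does not depend on $w$, and $\E\eta<\infty$ since $\E e^{X(t)-q(t)}=1$. So the expected number of pieces with $w\eta>\varepsilon$ is at most $\varepsilon^{-1}\E[\eta;\eta>\varepsilon e^L]$, which tends to zero.

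\smallskip\noindent\textbf{Step 3: The large pieces.} Write $\Phi=\log b+\Psi(\cdot-L\tau)$ as in Lemma~\ref{lem-girsanov}(b), so that $b=b_-+b_+$. The intensity becomes
\[
\one_{\{-2L<\Psi(-L\tau)+\log(\pi b)<-L\}}\dd r\,\frac{db}{\pi b^2}\dd\tau\dd\mu .
\]
By \eqref{eq-M} the indicator tends almost everywhere to $\one_{\{1<|\tau|<2\}}$, and vanishes unless $|\tau|$ is at most a constant times $1+M+\log^+b$. So the intensity converges in total variation on each set $\{b>\varepsilon\}$.

Consider a piece with $b>\varepsilon$ and $\pm\tau>1$. Then $b_\mp\to0$, and $F'(L\tau+z)\to\pm ibe^{\Psi(z)}$ locally uniformly. The distance along the side from $L\tau$ to the higher tip tends to $b\int_{\R_\pm}e^\Psi$. Thus a slowly growing neighbourhood of $L\tau$, disjoint from the core, converges to a copy of $\cS$ scaled by $b$. The base of this copy is the part of the higher side above the core.

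\smallskip\noindent\textbf{Step 4: The limit.} Rescale $T_L$ to width one and pass to the limit, so that $T_L\to T$ and $C_L\to C$. By \eqref{eq-core} and Step 3, the jumps of $C$ are the limiting values $\pm b$, at the times $r$. Their intensity is $db/(\pi b^2)$ for each sign, so $c=1$. The marks $\Psi$ are i.i.d.\ and independent of the jumps, hence of $C$.

Let $h_L$ be the step function of core heights. On each piece it is uniformly close to $y_-\wedge y_+$, so $h_L\to C$ for $J_1$. The cores together contain $V(h_L)$, and the neighbourhoods of Step 3 are children on its risers. Lemmas~\ref{lem-limit}(a) and~\ref{lem-gluing} give $T_L\wto H(C;\cS^\bullet)$. Lemma~\ref{lem-limit}(b) gives the embedding, and the right tip has height $C(1)$.

The embedding shows that $s_*\ge\inf C$. If the inequality were strict, some roof point would lie inside a half-strip of $T$, contrary to Lemma~\ref{lem-roof}.
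\end{proof}

\subsection{From strips to the JT surface}

\begin{proposition}\label{prop-disk}
There is a coupling in which $H_+(\exc;\cS^\bullet)\into\cS$.
\end{proposition}

\begin{proof}
Let $y_i=\ell_i/w$ be the side lengths of an arch rescaled to unit base, and put
\[
\mathsf A_L=L^{-2}(y_1y_2)^{-3/2}\one_{E_L}\mathsf A,\qquad E_L=\{e^{-2L}<y_1,y_2<e^{-L}\}.
\]

\noindent\textbf{Step 1: A change of variables.} The measure $\mathsf A$ is the quotient of $\pi\rho w^{-2}\dd x_1\dd x_2\dd\nu$ by translations and additive constants. Fix the translation by putting $0$ at a uniform point of the base. This inserts the factor $\one_{\{x_1<0<x_2\}}f(0)/w$, and the powers of $w$ in $\mathsf A_L$ then cancel.

Put $\Phi=X-\frac12\sum_iq(\cdot-x_i)$. By Lemma~\ref{lem-girsanov}(a),
\[
\rho\dd\nu=\coth D\;e^{\frac32(\Phi(x_1)+\Phi(x_2))}\dd\cN,\qquad f(z)=\frac{e^{\Phi(z)}}{\sqrt{\tanh(z-x_1)\tanh(x_2-z)}} .
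\]
Modulo constants, $e^{\Phi(0)}\cN$ is the law of $\Psi$. So we may take $\Phi=\Psi$. With $\xi_i=\ell_ie^{-\Psi(x_i)}$, the measure $\mathsf A_L$ is the law of the rescaled arch under
\begin{equation}\label{eq-AL}
\frac{\pi\coth D}{\sqrt{\tanh|x_1|\tanh x_2}}\,(\xi_1\xi_2)^{-3/2}\one_{E_L}\,\frac{dx_1\dd x_2}{L^2}\dd\mu,\qquad x_1<0<x_2 .
\end{equation}

\noindent\textbf{Step 2: The arch converges to $\cS$.} Let $x_i=L\tau_i$ with $\tau_1<0<\tau_2$ fixed. By \eqref{eq-M}, almost surely $f\to e^\Psi$ locally uniformly, $|f|\to e^\Psi$ in $L^1(\R)$, and $L^{-1}\log y_i\to-|\tau_i|$. Also
\[
\xi_2=(1+o(1))\int_0^\infty e^{X(x_2+t)-X(x_2)-t}\sqrt{\coth t}\dd t,
\]
and similarly for $\xi_1$. So $\xi_1$, $\xi_2$ and $\Psi$ are asymptotically independent, with limit laws not depending on the $\tau_i$.

For domination, integrating over a unit interval next to $x_i$ gives
\[
\xi_i\ge c\log(2+1/D)\exp\Big(-\sup_{|t|\le1}|X(x_i+t)-X(x_i)|\Big).
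\]
So the $L^2(\mu)$ norm of $(\xi_1\xi_2)^{-3/2}$ is at most $C\log^{-3}(2+1/D)$. If $|x_i|\ge1$ then $y_i\le Ce^{2M-|x_i|/2}$, so $E_L$ forces $|x_i|\le4L+4M+C$. By the Cauchy--Schwarz inequality,
\[
\E\big[(\xi_1\xi_2)^{-3/2};E_L\big]\le C\log^{-3}(2+1/D)\,e^{-c(\max_i|x_i|-4L)^+}.
\]
Hence the region $\min_i|x_i|\le1$ has mass $O(1/L)$ in \eqref{eq-AL}, because $\int_0^1D^{-1}\log^{-3}(2+1/D)\dd D<\infty$. On the rest, dominated convergence applies in $(\tau_1,\tau_2)$. So the mass of $\mathsf A_L$ has a finite positive limit. Under the normalized measure, the developing map of the unit arch converges in law to that of $\cS$.

\smallskip\noindent\textbf{Step 3: The path converges to $\exc$.} By Propositions~\ref{prop-horizontal} and~\ref{prop-strip}, a sample from $\mathsf A$ contains $H_+(h;\cS^\bullet)$. Here $h$ is a Cauchy process started from Lebesgue measure and restricted to stay positive, and $(h(0),h(1))=(y_1,y_2)$. The weight in $\mathsf A_L$ depends only on these endpoints. So under the normalized measure, $h$ is a mixture of positive bridges with endpoints below $e^{-L}$, and the children keep their law. By (B1), $h\Longrightarrow\exc$. Pass to the limit and apply Lemmas~\ref{lem-gluing} and~\ref{lem-limit}(b).
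\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tree}]
Given $\cS$, sample $(\exc,\cS^\bullet)$ from the coupling of Proposition~\ref{prop-disk}. Do the same, conditionally independently, for each $\cS^j$, and continue. This produces independent excursions $\exc_u$ and consistent embeddings $\Sigma^k_\varnothing\into\cS$. So $\Sigma\into\cS$, and this embedding is onto by Proposition~\ref{prop-maximal}.
\end{proof}

\section{Convergence of the discrete disks}\label{sec-convergence}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $F_B:\D\to\C$ be the developing map of the unit surface $\cS_B/B$, extended by reflection. Thus $F_B(0)=1/2$ and $\sigma_B-\log B=\log|F_B'|$.

\smallskip\noindent\textbf{Step 1: Tightness.} Let $R_B$ be the largest base length in the recursive decomposition of $\cS_B$. By \eqref{eq-super}, the sum of $1/Z$ over the bases of one generation is a supermartingale. So for $x>1$,
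\[
\P(R_B\ge xB)\le Z(xB)/Z(B)\longrightarrow x^{-2}.
\]
An open axis-parallel square embedded in $\cS_B$ either lies in one histogram or is crossed by a base, so its side is at most $R_B$. Hence flat disks embedded in the double of $\cS_B$ have radius at most $2R_B$. Bloch's theorem gives $(1-|z|^2)|F_B'(z)|\le CR_B/B$ on $\D$. So $(F_B)$ is tight as $B\to\infty$.

\smallskip\noindent\textbf{Step 2: The histograms.} By \eqref{eq-decomposition} and \eqref{eq-Ap}, $p-1$ is Poisson with random mean $B(1-s)/2$, where $s$ has density proportional to the integrand in \eqref{eq-Z}. So $p/B\to1/2$ in probability. Given $p$, the $a_j$ are ordered uniform points. The heights form an independent positive bridge of the walk with bounded step density $2k$, whose characteristic function is $1-2|\theta|+o(\theta)$. By (B2), the profile of the histogram, rescaled by $B$, converges in law to $\exc$.

A riser of length $u$ has a wall longer than $\varepsilon u$ with probability at most $Ce^{-\varepsilon u/2}/k(u)$. This tends to zero as $u\to\infty$, since $k(u)\sim1/(\pi u^2)$. Given the histogram and the walls, the children are independent Boltzmann disks, and the base length of the $j$th tends to infinity. By induction on generations, the rescaled profiles converge jointly to independent excursions $(\exc_u)$, and each base fills its riser in the limit.

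\smallskip\noindent\textbf{Step 3: Identification.} Along any sequence $B\to\infty$, pass to the limit, so that also $F_B\to F_*$. By Lemma~\ref{lem-gluing} and induction, $\cS_B/B\wto\Sigma^k_\varnothing$ for every $k$, so $\cS_B/B\wto\Sigma$. By Lemma~\ref{lem-limit}(b), $F_*$ defines a based surface $S_*$ with $\Sigma\into S_*$. As $F_*$ maps $(-1,1)$ into $[0,1]$, this is a unit surface, and Proposition~\ref{prop-maximal} shows that the embedding is onto.

Given $(\exc_u)$, sample $\cS$ from the coupling of Theorem~\ref{thm-tree}. Let $F$ be its developing map on $\D$, parametrized so that $F(0)=1/2$. The isometry between $S_*$ and $\cS$ extends by reflection to an automorphism of $\D$ that fixes $0$ with positive derivative. So $F_*=F$. Hence $F_B\Longrightarrow F$ locally uniformly on $\D$. Since $F'$ has no zeros, $\log|F_B'|\Longrightarrow\log|F'|=\sigma$ locally uniformly on $\D$, and in particular on $\D_+\cup(-1,1)$.
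\end{proof}

\end{document}
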